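# Births and deaths of blocks: a short proof of the isomorphism between multibracketed Lie algebras and weighted partition cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** González D'León proved that the multilinear part of the free Lie algebra with several compatible brackets is the sign-twisted top cohomology of a poset of weighted partitions. We give a one-page proof over any commutative ring. Both modules are quotients of one free module, and their relations are exchanged by the sign of one permutation, which compares the order in which blocks are created with the order in which they are merged. No basis, shelling, straightening algorithm or operad is used. We then give short proofs of the other main results of that paper, and prove its conjecture on comb bases.

## 1. Introduction

### Definitions

Fix $k\ge1$ and a commutative ring $K$. Let $\mu\in\mathbb N^k$ have coordinate sum $|\mu|=n-1$. Since $k$ is arbitrary, this covers every weak composition.

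A *monomial* is a complete bracketing of the letters $1,\dots,n$, in any order and each used once, in which every bracket has a colour in $[k]$. The module $\mathrm{Lie}(\mu)$ is generated by the monomials with $\mu_i$ brackets of colour $i$ for each $i$. Its relations, which may be applied anywhere inside a monomial, are

$$[a,b]_i+[b,a]_i=0,\tag{A}$$

$$\sum_{(p,q)\in\{(i,j),(j,i)\}}\Big([[a,b]_p,c]_q+[[b,c]_p,a]_q+[[c,a]_p,b]_q\Big)=0.\tag{J}$$

For $i=j$, (J) is the three-term Jacobi identity. For $i\ne j$, it is the six-term mixed Jacobi identity.

These relations say exactly that every linear combination of the brackets is a Lie bracket. Indeed, if $J_{ij}$ is the left side of (J), the Jacobi expression of $\sum\lambda_i[\,,]_i$ is $\sum_{i\le j}\lambda_i\lambda_jJ_{ij}$. Conversely, the brackets $[\,,]_i$ and $[\,,]_i+[\,,]_j$ recover each $J_{ij}$.

A *weighted partition* of $[n]$ is a set partition in which each block $B$ has a weight in $\mathbb N^k$ of coordinate sum $|B|-1$. A *merge of colour $i$* replaces two blocks by their union, adds their weights, and adds $1$ to coordinate $i$. Merges are the cover relations of a poset $\Pi_n^k$. Its minimum $\hat0$ is the partition into singletons, and its maximal elements are the one-block partitions $[n]^\mu$. Put

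$$H(\mu)=\widetilde H^{n-3}\big((\hat0,[n]^\mu);K\big),$$

with the usual convention that $H(\mu)=K$ when $n=1$. The group $S_n$ acts on $\mathrm{Lie}(\mu)$ and $H(\mu)$ by relabelling.

### Results

The main theorem is [G, Theorem 1.3], where $K$ is a field. All numbering refers to the arXiv version of [G].

**Theorem 1.** *There is an isomorphism of $K[S_n]$-modules $\mathrm{Lie}(\mu)\cong H(\mu)\otimes\mathrm{sgn}$.*

We also prove the other main results, [G, Theorems 1.4, 1.5, 1.6 and 1.8]. Below, $h_m$ and $e_m$ are the complete and elementary symmetric functions, and $x=(x_1,\dots,x_k)$. Letting $k$ grow gives the identities in infinitely many variables.

**Theorem 2.** *The poset $\Pi_n^k\cup\{\hat1\}$ is EL-shellable. Hence it is Cohen–Macaulay, and each interval $(\hat0,[n]^\mu)$ with $n\geq2$ is homotopy equivalent to a wedge of $(n-3)$-spheres.*

**Theorem 3.** *Over $\mathbb Q$, the Frobenius characteristics in the variables $y$ satisfy*

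$$\sum_\mu x^\mu\operatorname{ch}\mathrm{Lie}(\mu)=-\Big(-\sum_{n\ge1}h_{n-1}(x)h_n(y)\Big)^{[-1]},$$

*where $[-1]$ denotes plethystic inverse. Over any field, the series*

$$D(t)=\sum_{n\ge1}\sum_{|\mu|=n-1}\dim\mathrm{Lie}(\mu)\,x^\mu\frac{t^n}{n!}\qquad\text{and}\qquad f(t)=\sum_{n\ge1}(-1)^{n-1}h_{n-1}(x)\frac{t^n}{n!}$$

*are compositional inverses.*

A bracketing is *normalized* if $\min a<\min b$ in each of its brackets $[a,b]$. Its brackets fall into *right paths*: maximal sequences in which each bracket is the right argument of the previous one. The *comb type* $\lambda(T)$ of a bracketing $T$ lists the lengths of its right paths.

**Theorem 4.** *Over any field,*

$$\sum_{|\mu|=n-1}\dim\mathrm{Lie}(\mu)\,x^\mu=\sum_Te_{\lambda(T)}(x),$$

*where $T$ runs over the uncoloured normalized bracketings of $[n]$.*

### Previous proofs

For $k=1$, Theorem 1 is due to Joyal [J], following character computations of Brandt, Hanlon and Stanley. Barcelo [Ba] and Wachs [W] gave combinatorial proofs, and Robinson [R] gave a geometric one. For $k=2$, the dimensions were found by Dotsenko–Khoroshkin [DK1] and Liu [L], and the explicit isomorphism by González D'León–Wachs [GW]. I know of two routes for general $k$.

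*The combinatorial route* [G] follows [W, GW]. It assigns one chain to each monomial and derives cohomology relations whose signs depend on the sizes of subtrees. It must then show that there are no further relations. That step uses the EL-labelling, the coloured Lyndon basis and a straightening algorithm [G, Theorem 2.5 and Proposition 5.2].

*The operadic route* uses Vallette's identification of the order complex with a normalized bar construction [V]. It then applies Fresse's levelization theorem [F], identifies the extreme homology of the bar construction with the Koszul dual, and computes that dual. Koszulness for all $k$ was proved with Gröbner bases in [DK2]. See [DD] for a recent treatment of this framework.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. We use all orders of evaluating a monomial as generators. Complete presentations of both modules can then be read off from their definitions, and the comparison reduces to the parity of one permutation. The proof uses no cited result and nothing from the later sections.

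The description of maximal chains by trees with an evaluation order comes from Wachs [W]. Our sign is an elementary relative of the comparison between different notions of orientation in Kontsevich's graph homology [CV].

Sections 3–5 shorten the remaining proofs using known ideas, credited where they occur. They avoid the Whitney cohomology, wreath product modules and Stirling permutations of [G]. Section 6 recovers the Lyndon and comb bases and proves [G, Conjecture 5.11], for which I know of no earlier proof when $k>2$.

## 2. Proof of Theorem 1

The case $n=1$ is trivial, so let $n\ge2$. A *history* is a sequence

$$\eta=(A_1,B_1;i_1),\ \dots,\ (A_{n-1},B_{n-1};i_{n-1})$$

of merges leading from $\hat0$ to $[n]^\mu$. Step $t$ merges the **ordered** pair of current blocks $A_t,B_t$ with colour $i_t$.

A history determines a maximal chain $c(\eta)$ of $[\hat0,[n]^\mu]$. It also determines a monomial $[\eta]$: step $t$ brackets the expression built on $A_t$ with the one built on $B_t$, in that order and with colour $i_t$.

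We use three local modifications of a history.

- A *flip* exchanges $A_t$ and $B_t$ for one $t$.
- A *swap* exchanges steps $t$ and $t+1$. It is allowed when step $t+1$ does not use the block $A_t\cup B_t$.
- Suppose two consecutive steps are $(A,B;i),(A\cup B,C;j)$. In these two steps, permute $A,B,C$ cyclically and put the colours in either order. The resulting histories form a *Jacobi family*. It has three members if $i=j$ and six otherwise.

Let $M$ be the free $K$-module on histories. We claim that $\mathrm{Lie}(\mu)$ and $H(\mu)$ are the quotients of $M$ by the following relations.

| | $\mathrm{Lie}(\mu)$ | $H(\mu)$ |
|---|---|---|
| $\eta'$ is a flip of $\eta$ | $\eta'=-\eta$ | $\eta'=\eta$ |
| $\eta'$ is a swap of $\eta$ | $\eta'=\eta$ | $\eta'=-\eta$ |
| $\mathcal J$ is a Jacobi family | $\sum_{\eta\in\mathcal J}\eta=0$ | $\sum_{\eta\in\mathcal J}\eta=0$ |

**Step 1: the Lie column.** The histories with a given monomial are the orders of evaluating its brackets, each after the brackets inside it. Any two are connected by swaps. Indeed, the first step of one merges two singletons, so it can be swapped to the front of the other. Now treat that bracket as a letter and use induction.

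Thus $M$ modulo the swap relations is free on the monomials. The flip relations become exactly the instances of (A). Each Jacobi family gives an instance of (J). Every instance of (J) arises this way: evaluate $a,b,c$ first, then the two displayed brackets, then the rest.

**Step 2: the cohomology column.** Two histories have the same chain exactly when they differ by flips. So $M$ modulo the flip relations is free on the maximal chains, and is the module of top cochains.

By the definition of the coboundary, $H(\mu)$ has one relation for each maximal chain $\pi_0<\dots<\pi_{n-1}$ and each $1\le t\le n-2$. It says that the maximal chains agreeing with this one outside position $t$ have sum zero. There are two cases.

- Steps $t$ and $t+1$ merge two disjoint pairs of blocks of $\pi_{t-1}$. The weights in $\pi_{t+1}$ fix the colour of each merge, so only their order can vary. This is a swap relation.
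- The two steps unite three blocks of $\pi_{t-1}$. The weights fix the multiset $\{i,j\}$ of colours. To choose $\pi_t$ is to choose which pair is merged first, and with which of these colours. This is the relation of a Jacobi family.

Conversely, every swap and every Jacobi family arises in this way.

**Step 3: one sign exchanges the columns.** Apart from $[n]$, a history involves $2n-2$ blocks. Each is born once and dies once. List them in both orders:

$$\begin{aligned}
\text{births:}&\quad \{1\},\dots,\{n\},\ A_1\cup B_1,\ \dots,\ A_{n-2}\cup B_{n-2};\\
\text{deaths:}&\quad A_1,B_1,\ A_2,B_2,\ \dots,\ A_{n-1},B_{n-1}.
\end{aligned}$$

Let $\varepsilon(\eta)$ be the sign of the permutation taking one list to the other. It has four properties.

1. *A flip changes $\varepsilon$.* It transposes two deaths and leaves the births unchanged.
2. *A swap changes $\varepsilon$.* The last step is never part of a swap, so a swap transposes two births. Among the deaths it exchanges two pairs, which is an even permutation.
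3. *$\varepsilon$ is constant on a Jacobi family.* In each member, call the intermediate block $X$. The birth lists are then identical. The death lists differ only in one segment, which reads $A,B,X,C$ or $B,C,X,A$ or $C,A,X,B$. These differ by 3-cycles.
4. *$\varepsilon(\sigma\eta)=\mathrm{sgn}(\sigma)\,\varepsilon(\eta)$ for $\sigma\in S_n$.* Applying $\sigma$ to both lists of $\eta$ gives the lists of $\sigma\eta$, except that the first $n$ births appear as $\{\sigma(1)\},\dots,\{\sigma(n)\}$.

By properties 1–3, the involution $\eta\mapsto\varepsilon(\eta)\eta$ of $M$ exchanges the two columns of relations, up to sign. It therefore induces an isomorphism

$$\mathrm{Lie}(\mu)\longrightarrow H(\mu)\otimes\mathrm{sgn},\qquad[\eta]\longmapsto\varepsilon(\eta)\,c(\eta)\otimes1.$$

This map is $S_n$-equivariant by property 4. ∎

**Remark.** This also recovers the explicit map of [G, Theorem 2.6]. Let $T=[T_1,T_2]$ have its letters in increasing order, with $n_i$ letters in $T_i$, and evaluate it in postorder. Separating each list into the parts belonging to $T_1$ and $T_2$ gives

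$$\varepsilon(T)=(-1)^{(n_1-1)n_2}\,\varepsilon(T_1)\,\varepsilon(T_2).$$

Hence $(-1)^{\binom{n-1}2}\varepsilon(T)$ satisfies the recursion $\mathrm{sgn}(T)=(-1)^{n_2-1}\mathrm{sgn}(T_1)\,\mathrm{sgn}(T_2)$ that defines the sign of a tree in [G]. By property 4, the two maps agree up to the constant $(-1)^{\binom{n-1}2}$.

## 3. Proof of Theorem 2

An *EL-labelling* of a finite bounded graded poset labels its covers by elements of another poset. Each interval must have a unique maximal chain with strictly increasing labels, and this chain must lexicographically precede all the others. We use the following standard theorem.

> **Björner [B], Björner–Wachs [BW, §5].** A poset with an EL-labelling is Cohen–Macaulay. The interior of an interval of length $\ell\ge1$ is homotopy equivalent to a wedge of $(\ell-2)$-spheres. The maximal chains with no strict ascent between consecutive labels give a basis of its top cohomology.

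The labelling is the one in [G], which extends that of [GW]. A merge of $A,B$ with colour $u$, where $\min A<\min B$, gets the label $(\min A,\min B,u)$. A cover ending at $\hat1$ gets the label $(1,n+1,1)$. Order the labels by

$$(a,b,u)\le(a',b',u')\iff a<a',\quad\text{or}\quad a=a',\ b\le b',\ u\le u'.$$

It suffices to show that each interval $[\pi,\rho]$ with $\pi<\rho$ has a unique increasing maximal chain, and that its first label is at most the label of every cover of $\pi$ in the interval. Indeed, tails of increasing chains are increasing, and distinct covers of one element have distinct labels. So the increasing chain has the strictly smaller label at the point where any other chain leaves it.

*Suppose $\rho\ne\hat1$.* Consider a block $Y$ of $\rho$ containing several blocks of $\pi$, with minima $a<b_1<\dots<b_m$. The weights determine the multiset of colours $u_1\le\dots\le u_m$ of the merges inside $Y$.

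All these merges have first coordinate at least $a$, and the last has first coordinate $a$. In an increasing chain they therefore all have first coordinate $a$. Their labels must then be

$$(a,b_1,u_1),\ \dots,\ (a,b_m,u_m)$$

in this order. Different blocks $Y$ must be treated in increasing order of $a$. This determines a single chain, which is increasing. Its first label is at most every label in the interval.

*Suppose $\rho=\hat1$.* The labels below $(1,n+1,1)$ have the form $(1,b,1)$. So the unique increasing chain merges the other blocks into the block containing $1$, in order of their minima and with colour $1$, and then moves to $\hat1$. Its first label is the least label of any cover of $\pi$. ∎

By Theorems 1 and 2, $\mathrm{Lie}(\mu)$ is a free module when $K=\mathbb Z$. Its presentation commutes with change of ring, so its dimension is the same over every field.

## 4. Proof of Theorem 3

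We use Joyal's method of inverting a species by an alternating sum of chains [J].

Let $p_d$ be the power sums in $y$, and work in $\mathbb Q[x][[p_1,p_2,\dots]]$. Let $G$ have no term of $y$-degree zero. Plethysm $E\mapsto E[G]$ is the continuous $\mathbb Q[x]$-algebra map sending $p_d$ to the series obtained from $G$ by $x_i\mapsto x_i^d$ and $p_j\mapsto p_{jd}$. The series with lowest term $\pm p_1$ form a group under plethysm.

Consider a species, that is, a class of structures on finite sets, whose structures are weighted by monomials in $x$. Its *cycle index* is the sum, over all $n$ and all weights, of the weight times the Frobenius characteristic of the permutation action of $S_n$ on the structures of that weight on $[n]$. We use the standard composition theorem.

> **Composition theorem [BLL, §§2.3, 4.3].** Let $\mathcal A,\mathcal B$ be weighted species with cycle indices $Z_{\mathcal A},Z_{\mathcal B}$, where $\mathcal B$ has no structure on the empty set. Consider structures consisting of a set partition, a $\mathcal B$-structure on each block, and an $\mathcal A$-structure on the set of blocks, with weights multiplied. Their cycle index is $Z_{\mathcal A}[Z_{\mathcal B}]$.

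The one-block partitions $[n]^\mu$, weighted by $x^\mu$, have cycle index

$$F=\sum_{n\ge1}h_{n-1}(x)h_n(y).$$

Let $Z_r$ be the cycle index of the chains $\hat0=\pi_0<\dots<\pi_r=[n]^\mu$, over all $n$ and $\mu$, weighted by $x^\mu$. Then $Z_0=p_1$, and every term of $Z_r$ has $y$-degree greater than $r$.

The elements above a weighted partition $\pi_0$ form the weighted partition poset on the set of blocks of $\pi_0$: subtract the weights already present in $\pi_0$. So $Z_r[F]$ is the cycle index of the chains $\pi_0<\dots<\pi_r=[n]^\mu$ with $\pi_0$ arbitrary. Separating the cases $\pi_0=\hat0$ and $\pi_0>\hat0$ gives

$$Z_r[F]=Z_r+Z_{r+1}.$$

By telescoping, $E=\sum_r(-1)^rZ_r$ satisfies $E[F]=p_1$.

Put $L_n=\sum_{|\mu|=n-1}x^\mu\operatorname{ch}\mathrm{Lie}(\mu)$ and $L=\sum_nL_n$. For $n\ge2$, the chains counted by $Z_r$ are the $(r-2)$-dimensional faces of the intervals $(\hat0,[n]^\mu)$. The Hopf trace formula and Theorems 1 and 2 therefore give

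$$E=\sum_n(-1)^{n-1}\omega L_n,$$

where $\omega:p_d\mapsto(-1)^{d-1}p_d$ records the sign twist. Since $p_d[-F]=-p_d[F]$, we have $L_n[-F]=(-1)^n(\omega L_n)[F]$. Hence

$$(-L)[-F]=E[F]=p_1,$$

which is the first assertion.

Now set $p_1=t$ and $p_d=0$ for $d>1$. This sends $p_d[G]$ to $0$ for $d>1$, so it turns plethysm into composition. It sends $L$ to $D(t)$ and $-F$ to $f(-t)$. Thus $-D(f(-t))=t$, that is, $D(f(t))=t$. ∎

## 5. Proof of Theorem 4

The following argument is a direct form of tree inversion in the spirit of Drake [Dr]. Drake's theorem was applied to this identity in [G2].

The *spine* of a normalized bracketing $T$ is the right path starting at its outermost bracket. Let $s(T)$ be its length, with $s(T)=0$ for a single letter. Write $e_{\lambda(T)}=e_{s(T)}\,w(T)$, so that $w(T)$ is the contribution of the other right paths. Put

$$W(t)=\sum_Te_{\lambda(T)}(x)\frac{t^{|T|}}{|T|!},$$

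summed over the uncoloured normalized bracketings of $[n]$ for all $n=|T|\ge1$.

The series $W^{m+1}/(m+1)!$ counts sets of $m+1$ normalized bracketings whose letters partition $[n]$. Order them as $T_0,\dots,T_m$ by increasing minimum, and form

$$T=[T_0,[T_1,\dots,[T_{m-1},T_m]\dots]].$$

This is a bijection onto the normalized $T$ with $s(T)\ge m$. It preserves all right paths, except that the spine of $T_m$ is lengthened by $m$. So, for any coefficients $a_0,a_1,\dots$,

$$\sum_{m\ge0}(-1)^ma_m\frac{W^{m+1}}{(m+1)!}=\sum_Tw(T)\Big(\sum_{m=0}^{s(T)}(-1)^ma_m\,e_{s(T)-m}\Big)\frac{t^{|T|}}{|T|!}.\tag{1}$$

Take $a_m=h_m(x)$. The inner sum is $1$ if $s(T)=0$ and $0$ otherwise. Hence $f(W)=t$, and Theorem 3 gives $W=D$. ∎

## 6. Bases and the comb conjecture

Following [G], a normalized monomial is called

- *Lyndon* if it contains no $[[a,b]_i,c]_j$ with $\min b<\min c$ and $i\le j$;
- a *comb* if it contains no $[a,[b,c]_j]_i$ with $i\le j$.

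By Section 2, the cohomology class of the chain of a monomial depends on the evaluation order only through a sign.

**Theorem 5.** *Let $n\ge2$.*

*(a) The Lyndon monomials of content $\mu$ form a basis of $\mathrm{Lie}(\mu)$, and so do the combs of content $\mu$.*

*(b) The chains of the combs whose outermost colour is not $k$ form a basis of $\widetilde H^{n-2}(\Pi_n^k\setminus\{\hat0\})$.*

Part (a) is [G, Theorems 5.1 and 5.7]. Part (b) is [G, Conjecture 5.11]. Its spanning assertion is [G, Proposition 5.9], which we reprove, and the case $k=2$ is in [GW].

*Proof.* It suffices to work over $\mathbb Z$, where all these modules are free by Theorems 1 and 2.

**Lyndon monomials.** Write each maximal chain as the history with $\min A_t<\min B_t$ for all $t$. If the chain has no ascent, then $\min A_t$ is weakly decreasing in $t$.

Every normalized monomial has exactly one evaluation order with this property, because its brackets with a given minimum are nested, each being the left argument of the next. The ascents of that order are exactly the patterns forbidden in a Lyndon monomial. Now apply the Björner–Wachs theorem and Theorem 1.

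**Combs.** A comb is a normalized bracketing whose colours strictly decrease along each right path. By Theorem 4, the number of combs of content $\mu$ is the rank of $\mathrm{Lie}(\mu)$. It remains to show that they span.

The normalized monomials span by (A). For such a monomial, define

$$\alpha=\sum_{\text{brackets}}(\text{number of letters in the right argument}),\qquad\beta=\sum_{\text{brackets}}\text{colour}\times\text{depth},$$

where the outermost bracket has depth $1$.

If $i\le j$, relations (A) and (J) express $[a,[b,c]_j]_i$ as an integer combination of terms $[[a,b]_p,c]_q$ and $[[a,c]_p,b]_q$, together with $[a,[b,c]_i]_j$ when $i<j$. All of these are normalized. The first two kinds have smaller $\alpha$. The last has the same $\alpha$ and smaller $\beta$. Lexicographic induction on $(\alpha,\beta)$ proves (a).

**The full poset.** The module in (b) is generated by the maximal chains for all $\mu$. They satisfy the relations of Step 2, and also the relations obtained by varying the colour of the last merge. Since $\varepsilon$ ignores colours, the module is a quotient of $\bigoplus_\mu\mathrm{Lie}(\mu)$ in which

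$$[a,b]_k=-\sum_{j<k}[a,b]_j$$

holds for the outermost bracket. This rewriting preserves $\alpha$ and lowers $\beta$. So the same induction shows that the stated combs span.

By Theorem 2, the rank of the module is

$$(-1)^n\,\text{Möb}(\hat0,\hat1)=(-1)^{n-1}\sum_{\pi\in\Pi_n^k}\text{Möb}(\hat0,\pi),$$

where Möb is the Möbius function. Suppose $\pi$ has $m+1$ blocks, with weights $\nu_0,\dots,\nu_m$. The interval $[\hat0,\pi]$ is the product of the intervals belonging to these blocks, so

$$\text{Möb}(\hat0,\pi)=(-1)^{n-m-1}\prod_i\operatorname{rank}\mathrm{Lie}(\nu_i).$$

Since $W=D$, the rank is therefore the coefficient of $t^n/n!$ in (1), with every $a_m=1$ and $x_1=\dots=x_k=1$.

The inner sum in (1) is now

$$\sum_{m=0}^s(-1)^m\binom k{s-m}=\binom{k-1}s.$$

This counts the strictly decreasing colourings of a spine of length $s$ whose first colour is not $k$. The factor $w(T)$ counts the strictly decreasing colourings of the other right paths. So the rank equals the size of our spanning set, which is therefore a basis. ∎
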